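\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\er}{\mathrm{e}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ssum}[1]{\sum_{\substack{#1}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

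\title{Shifted primes with many prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic formula for the number of primes $p\le x$ for which $p+a$ has exactly $k$ distinct prime factors, uniformly for $\log\log x\le k\le(\log x)^{1/50}$. Earlier asymptotic formulas required $k\ll\log\log x$. The result follows from a transference principle for multiplicative functions bounded by $\tau_\kappa$, with $\kappa$ as large as $(\log x)^{1/50}$. This also solves the Titchmarsh divisor problem for $\tau_\kappa$ in the same range. The main tool is a bilinear estimate which saves a factor $\exp((\log x)^c)$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $a\ne0$, and let $\omega(n)$ be the number of distinct prime factors of $n$. Erd\H os \cite{Erdos} showed that $\omega(p+a)$ is close to $\log\log x$ for most primes $p\le x$, and Halberstam \cite{Hal} proved the central limit theorem. Ford \cite{Ford} gave a model for all of the prime factors of $p+a$ below $x^{o(1)}$, and used it to transfer statements about integers to shifted primes. The error term in his transference principle is never smaller than a fixed power of $1/\log x$, so the principle gives no asymptotic for rarer events.

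For integers, such events are well understood. Sathe and Selberg \cite{Sel} found the asymptotic for
\[
N_k(x)=\#\{n\le x:\omega(n)=k\}
\]
when $k\ll\log\log x$. After work of Hensley \cite{Hen}, Hildebrand and Tenenbaum \cite{HT} reached $k\ll\log x/(\log\log x)^2$. For
\[
\pi_k(x;a)=\#\{p\le x:\omega(p+a)=k\},
\]
upper bounds of Hardy--Ramanujan type are due to Timofeev \cite{Tim} and Ford \cite{FordHR}. An asymptotic requires control of the largest prime factors of $p+a$, and this became possible only with OpenAI's proof \cite{OAI-PD} of the Poisson--Dirichlet law for $p-1$. That method was developed by L\"u, Wang and Wu \cite{LWW}, by Lichtman \cite{Lich} and by Hughes \cite{Hughes}. In particular, Hughes obtains Sathe--Selberg asymptotics for shifted primes when $k\asymp\log\log x$. The events in question still have probability at least $(\log x)^{-O(1)}$.

In this paper we allow $k$ to be a power of $\log x$, so that the probabilities are as small as $\exp(-(\log x)^{1/50})$. Throughout, $L=\log x$, $\log_j$ is the $j$-th iterate of the logarithm, $p$ and $q$ denote primes, and $x$ is large in terms of $a$. Implied constants may depend on $a$. Terms in which an arithmetic function has a nonpositive argument are omitted.

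\subsection{The number of prime factors of a shifted prime}

Define
\be\label{Ca}
C_a(z)=\prod_{q\mid a}\frac{q}{q-1+z}\ \prod_{q\nmid a}\Big(1+\frac{z-1}{(q-1)(q-1+z)}\Big).
\ee

\begin{thm}\label{thm:local}
Fix $a\ne0$. Uniformly for $\log_2x\le k\le(\log x)^{1/50}$ we have
\[
\frac{\pi_k(x;a)}{\pi(x)}=C_a\Big(\frac{k}{\log(L/k)}\Big)\frac{N_k(x)}{x}\Big(1+O\Big(\frac1{\sqrt{\log_2x}}\Big)\Big).
\]
\end{thm}

An explicit asymptotic for $N_k(x)$ is given in \eqref{Nk} below. We have $C_a(1)=1$, while $C_a(r)\asymp r^{-\omega(|a|)}\log r$ for $r\ge2$. Thus shifted primes and integers have the same local law near the mean, but not in the tail. For example, $p-1$ is more likely than a random integer to have $k$ prime factors, by a factor which tends to infinity with $k/\log_2x$.

\subsection{A transference principle for multiplicative weights}

In the Kubilius model, the exponent of $q$ in a random integer is a variable $X_q$ with $\PR(X_q=v)=q^{-v}(1-1/q)$. In Ford's model for $p+a$ it is a variable $W_q$, with $W_q=0$ if $q\mid a$, and with $\PR(W_q=v)=q^{-v}$ for $v\ge1$ otherwise. For $n=\prod_q q^{v_q}$, let
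\[
\fS(n)=\prod_q\frac{\PR(W_q=v_q)}{\PR(X_q=v_q)}
=1_{(n,a)=1}\prod_{q\mid an}\frac q{q-1}\prod_{q\nmid an}\Big(1-\frac1{(q-1)^2}\Big)
\]
be the ratio of the two models. We also compare the primes with sifted integers. With $P^-(n)$ the smallest prime factor of $n$, put
\[
w=\exp(L^{1/5}),\qquad \Lambda_w(n)=1_{P^-(n)>w}\prod_{q\le w}\frac q{q-1}.
\]
Let $\tau_\kappa(n)$ be the coefficient of $n^{-s}$ in $\zeta(s)^\kappa$. The expected size of its summatory function is
\[
\cM=\frac{xL^{\kappa-1}}{\Gamma(\kappa)}.
\]
Finally, fix $\delta=10^{-4}$.

\begin{thm}\label{thm:transfer}
Fix $a\ne0$. Uniformly for real $1\le\kappa\le(\log x)^{1/50}$ and multiplicative functions $f$ with $|f|\le\tau_\kappa$, we have
\be\label{tr1}
\sum_{p\le x}f(p+a)\log p=\sum_{n\le x}\Lambda_w(n)f(n+a)+O(\cM L^{-\delta\kappa}).
\ee
Suppose, in addition, that the primes can be divided into at most $L$ intervals on each of which $f(q)$ is constant. Then
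\be\label{tr2}
\sum_{p\le x}f(p+a)\log p=\sum_{n\le x}\fS(n)f(n)+O(\cM L^{-\delta\kappa}).
\ee
\end{thm}

For fixed integers $\kappa$, \eqref{tr1} is due to Hughes \cite[Theorems 3 and 5]{Hughes}, who allows any $\delta<\frac12$. The uniformity in $\kappa$ is new.

\subsection{Two applications}

The first is the Titchmarsh divisor problem of growing order. For fixed integers $\kappa$, see \cite[Corollary 6]{Hughes} and the references there.

\begin{cor}\label{cor:titch}
Fix $a\ne0$. Uniformly for $1\le\kappa\le(\log x)^{1/50}$,
\[
\sum_{p\le x}\tau_\kappa(p+a)=\big(1+O(L^{-\delta/2})\big)\frac{xL^{\kappa-2}}{\Gamma(\kappa)}
\prod_{q\mid a}\Big(1-\frac1q\Big)^{\kappa-1}\prod_{q\nmid a}\Big(1+\frac{1-(1-1/q)^{\kappa-1}}{q-1}\Big).
\]
\end{cor}

The second is an analog of \cite[Theorem 4]{Ford} after conditioning on a rare event. Let $\omega(n,T)$ count the prime factors of $n$ in a set $T$, and let $d_{TV}$ denote total variation distance.

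\begin{cor}\label{cor:cond}
Let $\log_2x\le k\le(\log x)^{1/50}$, and let $T_1,\dots,T_m$ be disjoint sets of primes, where $m\le\delta k/(4\log k)$. Put $F(n)=(\omega(n,T_1),\dots,\omega(n,T_m))$. Draw $p$ uniformly from the primes $p\le x$ with $\omega(p+a)=k$. Draw $n$ uniformly from the integers $n\le x$ with $P^-(n)>w$ and $\omega(n+a)=k$. Then
\[
d_{TV}\big(F(p+a),F(n+a)\big)\ll L^{-\delta/3}.
\]
If the $T_i$ are intervals, the same holds with $F(n')$ in place of $F(n+a)$, where $n'$ is drawn from $\{n'\le x:\omega(n')=k\}$ with probability proportional to $\fS(n')$.
\end{cor}

There is no restriction on the size of the primes in the sets $T_i$.

\subsection{A bilinear estimate}

We use one recent result, the quasi-Riemann hypothesis; see also \cite{Liu}.

\medskip
\textbf{Theorem A} (OpenAI \cite{OAI-QRH}). No Dirichlet $L$-function has a zero with $\Re s>7/8$.
\medskip

Only the following standard consequences are needed. Uniformly for $y\ge2$, $r\ge1$, integers $u$ and real $t$,
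\begin{align}
\ssum{n\le y\\ n\equiv u\ (\mathrm{mod}\ r)}\mu(n)n^{it}&\ll_\eps y^{9/10}\big(r(1+|t|)\big)^\eps,\label{QRH-mu}\\
\pi(y;r,u)-\frac{\pi(y)}{\phi(r)}&\ll y^{9/10}\qquad\text{if }(u,r)=1.\label{QRH-pi}
\end{align}
Set
\[
y_1=\exp(L^{0.03}),\quad y_2=\exp(L^{0.26}),\quad y_3=\exp(L^{0.48}),\quad y_4=\exp(L^{0.49}).
\]

\begin{thm}\label{thm:bilinear}
Fix $a\ne0$. Let $1\le j\le L^{1/40}$, and let $\cB\subset(B,2B]$ be a set of products of $j$ distinct primes from $(y_1,y_2]$. Let $y_3\le Q\le y_4$, and let $\cQ$ be the set of primes in $(Q,2Q]$. Suppose that $M,N\ge x^{1/5}$ and $MN\le x$. Let $\alpha_m=\mu(m)m^{iv}1_{M<m\le2M}$ with $v$ real and $|v|\le x^2$, let $|\beta_n|\le1_{N<n\le2N}$, and let $|\gamma_n|\le1$. Then
\[
\sum_{h\ge1}\bigg|\sum_{b\in\cB}\sum_{q\in\cQ}\gamma_{bq}\,(\alpha*\beta)(bqh-a)\bigg|^2\ll BQMN\,\frac{L^{3-j/10}}{j!}.
\]
\end{thm}

Each prime factor of $b$ saves a fixed power of $\log x$, and there may be a power of $\log x$ such factors. In \cite[Theorem 12]{Hughes} their number is fixed.

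The plan of the proof comes from \cite{OAI-PD}. One opens the square to obtain a determinant equation, removes the major arcs, dilates by many common multipliers, and bounds a high moment of the resulting matrix. The use of graphs defined by divisibility goes back to Tao \cite{Tao}, Helfgott and Radziwi{\l}{\l} \cite{HR}, and Pilatte \cite{Pil}. The new point is that we treat only the prime $q$ as random, and take it much larger than $b$ and the multipliers. The moment bound then reduces to a short inequality for random projections, and it holds for every arrangement of residues modulo the other primes. This is what gives uniformity in $j$.

We have not optimized the exponent $1/50$, and the argument does not reach the full range of \cite{HT}. It also does not treat fixed $k$, which includes the twin prime problem, or prove Hypothesis $Z(1)$ of \cite{Ford}.

\section{An inequality for random block matrices}

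All matrix norms are operator norms. The following is in the spirit of the noncommutative Khintchine inequalities for quadratic forms \cite{HP}.

\begin{lem}\label{lem:matrix}
Let $\cH$ be a finite dimensional Hilbert space and $\cQ$ a finite set. Let $\Pi_q$ $(q\in\cQ)$ be independent random orthogonal projections on $\cH$, with $\E\Pi_q=p_qI$. Suppose that distinct values of $\Pi_q$ have orthogonal ranges. For $q\ne q'$ let $A_{qq'}=A_{q'q}^*$ be fixed operators on $\cH$. Assume that, for all values of the projections,
\begin{enumerate}
\item[(i)] the block matrix $\big(1_{q\ne q'}\sqrt{p_qp_{q'}}A_{qq'}\big)$ has norm at most $\sigma$;
\item[(ii)] $\sum_{q\ne q'}p_q\|A_{qq'}\Pi_{q'}v\|^2\le\sigma^2\|v\|^2$ for each $q'$ and each $v\in\cH$;
\item[(iii)] $\|\Pi_qA_{qq'}\Pi_{q'}\|\le\sigma$ for $q\ne q'$.
\end{enumerate}
Then the block matrix $\bA=(1_{q\ne q'}\Pi_qA_{qq'}\Pi_{q'})$ satisfies, for every integer $R\ge1$,
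\[
\E\operatorname{Tr}\bA^{2R}\le|\cQ|(\dim\cH)(4R\sigma)^{2R}.
\]
\end{lem}

\begin{proof}
Write $\|\xi\|_2^2=\E\|\xi\|^2$, and let $\E_q$ be the average over $\Pi_q$ alone. A random vector has \emph{degree at most $r$} if it is a sum of vectors each depending on at most $r$ of the projections. For such a vector $\zeta$, the Efron--Stein orthogonal decomposition gives
\be\label{ES}
\sum_q\|\zeta-\E_q\zeta\|_2^2\le r\|\zeta\|_2^2.
\ee
Let $\mathcal V_r$ be the space of random vectors $\xi=(\Pi_q\zeta_q)_{q\in\cQ}$ in which $\zeta_q$ has degree at most $r$ and does not depend on $\Pi_q$. For these, $\|\xi\|_2^2=\sum_qp_q\|\zeta_q\|_2^2$.

If $\xi\in\mathcal V_r$, then $(\bA\xi)_q=\Pi_q\psi_q$ with $\psi_q$ of degree at most $r+1$. This is unchanged if we replace $\psi_q$ by $\sum_\pi\pi(\psi_q|_{\Pi_q=\pi})$, the sum being over the values of $\Pi_q$. Hence $\bA\mathcal V_r\subset\mathcal V_{r+1}$.

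We claim that for $\xi,\xi'\in\mathcal V_R$,
\be\label{form}
|\E\langle\xi,\bA\xi'\rangle|=\Big|\sum_{q\ne q'}\E\langle\Pi_q\zeta_q,A_{qq'}\Pi_{q'}\zeta'_{q'}\rangle\Big|\le(1+\sqrt R)^2\sigma\|\xi\|_2\|\xi'\|_2.
\ee
In the term $(q,q')$, write $\zeta_q=\E_{q'}\zeta_q+d_{qq'}$ and $\zeta'_{q'}=\E_q\zeta'_{q'}+d'_{q'q}$. By \eqref{ES},
\[
\sum_{q\ne q'}p_q\|d_{qq'}\|_2^2\le R\|\xi\|_2^2,
\]
and similarly for $d'$. There are four products to consider.

The product of the two averages is $p_qp_{q'}\E\langle\zeta_q,A_{qq'}\zeta'_{q'}\rangle$. By (i), these terms have sum at most $\sigma\|\xi\|_2\|\xi'\|_2$ in absolute value.

In the product of $d_{qq'}$ with $\E_q\zeta'_{q'}$, only the factor $\Pi_q$ depends on $\Pi_q$. This product therefore equals $p_q\E\langle d_{qq'},A_{qq'}\xi'_{q'}\rangle$. By Cauchy's inequality and (ii), the sum is at most $\sqrt R\sigma\|\xi\|_2\|\xi'\|_2$. The other mixed product is symmetric.

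By (iii), the last product is at most $\sigma\sqrt{p_qp_{q'}}\|d_{qq'}\|_2\|d'_{q'q}\|_2$, and the sum is at most $R\sigma\|\xi\|_2\|\xi'\|_2$. This proves \eqref{form}.

Taking $\xi=\bA\xi'$, we get $\|\bA\xi'\|_2\le4R\sigma\|\xi'\|_2$ on $\mathcal V_{R-1}$. If $v=(v_q)$ is a fixed unit vector, then $(\Pi_qv_q)\in\mathcal V_0$, and so $\|\bA^Rv\|_2\le(4R\sigma)^R$. Now square and sum over an orthonormal basis.
\end{proof}

\section{Determinants and random congruences}\label{sec:model}

In this section and the next we assume the hypotheses of Theorem \ref{thm:bilinear}, with $\cB$ nonempty. Put
\[
J=\lfloor L^{0.21}\rfloor,\qquad H=\sum_{y_1<p\le y_2}\frac1p,\qquad Z=Q^{1/300},\qquad T=\lfloor Q/Z^2\rfloor.
\]
Note that $1\le H\le\log L$ and $j^2\le J$. We first choose the multipliers.

\begin{lem}\label{lem:pads}
There are a number $D_0$ and a set $\cD\subset(D_0,2D_0]$ of products of $J$ primes from $(y_1,y_2]$, not necessarily distinct, such that $\cE=\{Db:D\in\cD,\ b\in\cB\}$ satisfies
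\[
|\cE|/|\cD|\ll BL^2(H/J)^j.
\]
\end{lem}

\begin{proof}
The products of $J$ such primes have reciprocal sum at least $H^J/J!$, and they occupy at most $L$ dyadic intervals. One of these intervals gives $|\cD|\gg D_0H^J/(J!L)$. By Rankin's method with $t=J/H$,
\[
|\cE|\le4D_0B\,t^{-J-j}\prod_{y_1<p\le y_2}(1-t/p)^{-1}\ll D_0B(H/J)^{J+j}\er^J.
\]
Stirling's formula completes the proof.
\end{proof}

Each of $L$, $B$, $D_0$, $|\cE|$ and $j!L^j$ is $Q^{o(1)}$. We put $V=D_0BQ=Q^{1+o(1)}$.

Next we remove the major arcs from the indicator function of $0$. With $c_r$ the Ramanujan sum, define for integers $t$
\[
\Phi^\sharp(t)=\frac1T\max\Big(0,1-\frac{|t|}T\Big)\sum_{r\le Z}c_r(t),\qquad \Phi(t)=1_{t=0}-\Phi^\sharp(t).
\]
These functions are real and even, they vanish for $|t|\ge T$, and
\be\label{Phi-size}
|\Phi^\sharp(t)|\le Z^2/T,\qquad\sum_t|\Phi(t)|\le2Z^2.
\ee
With $e(\theta)=\er^{2\pi i\theta}$, we have $\Phi(t)=\int_0^1\widehat\Phi(\theta)e(t\theta)\,d\theta$, where
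\[
\widehat\Phi(\theta)=1-\sum_{r\le Z}\ssum{u\bmod r\\(u,r)=1}\Big(\frac{\sin\pi T(\theta-u/r)}{T\sin\pi(\theta-u/r)}\Big)^2.
\]
The fractions are $Z^{-2}$-spaced. Hence, if $\rho$ is the distance modulo $1$ from $\theta$ to the nearest of them,
\be\label{Phi-hat}
\widehat\Phi(\theta)\ll\min(1,T^2\rho^2)+Z^4/T^2.
\ee

For $\bz,\bz'\in\ZZ^2$, $E,E'\in\cE$ and $q,q'\in\cQ$, write $D=(E,E')$, $b=E/D$ and $b'=E'/D$. If $D\in\cD$, $b,b'\in\cB$ and $D\mid\det(\bz,\bz')$, set
\be\label{kernel}
K_{qq'}(\bz,E;\bz',E')=\overline{\gamma_{bq}}\,\gamma_{b'q'}\,\Phi\Big(\frac{\det(\bz,\bz')}D+a(bq-b'q')\Big).
\ee
Otherwise set $K_{qq'}=0$.

A \emph{shape} is a pair of powers of two $X_1\ge X_2\ge1$ with $X_1X_2\asymp V$. It is \emph{balanced} if $X_1\le Q^{3/4}$. To a shape we attach the set
\[
\cX=\big\{\bz\in\ZZ^2:\ c_0\le\max(|z_1|/X_1,|z_2|/X_2)\le1,\ \gcd(z_1,z_2)\le Z^4\big\}.
\]
Here $c_0>0$ and the implied constants depend only on $a$. They are fixed in Section \ref{sec:windows}.

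Given $\ell\in\ZZ^2$, call an integer $n$ \emph{active} at $\bz$ if $n\mid\ell\cdot\bz$ and $\gcd(\ell_1,\ell_2,n)=1$. Let $\cH=\mathbb C^{\cX\times\cE}$. Let $A_{qq'}$ be the matrix whose entry is \eqref{kernel} when $E$ is active at $\bz$ and $E'$ is active at $\bz'$, and is zero otherwise. For such entries the condition $D\mid\det(\bz,\bz')$ is automatic. Let $\Pi_q$ be the projection onto those coordinates $(\bz,E)$ for which $q$ is active at $\bz$. Finally, put
\[
\bA(\ell)=(1_{q\ne q'}\Pi_qA_{qq'}\Pi_{q'}).
\]
This is a Hermitian matrix of order at most $Q^3$, with entries bounded by $2$.

\begin{lem}\label{lem:norm}
Fix a shape. Let $\sigma=(2JH)^{j/2}/j!$ if the shape is balanced, and $\sigma=Z^7$ otherwise. If $U_0\ge x^{1/5}$, then $\|\bA(\ell)\|\ll\sigma L$ for all but $O(U_0^2Q^{-17})$ integer points $\ell\in[-U_0,U_0]^2$.
\end{lem}

\begin{proof}
Note that $\sigma\ge1$. First let $\ell$ be uniformly distributed modulo the product of all elements of $\cE\cup\cQ$, and condition on its residues modulo the elements of $\cE$. The $A_{qq'}$ are then fixed, and the $\Pi_q$ are independent. No point of $\cX$ vanishes modulo $q$. The projection $\Pi_q$ selects any given line through the origin modulo $q$ with probability $p_q=(q-1)/q^2$, and is zero otherwise. Thus $\E\Pi_q=p_qI$. We verify (i)--(iii) of Lemma \ref{lem:matrix} with $O(\sigma)$ in place of $\sigma$.

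For given $\bz\in\cX$, the points $\bz'$ with a given value of $\det(\bz,\bz')$ differ by multiples of $\bz/\gcd(z_1,z_2)$. Only $O(Z^4)$ of them lie in $\cX$. Bounding row and column sums with \eqref{Phi-size}, we obtain
\be\label{crude}
\|A_{qq'}\|\ll|\cE|Z^6\ll Z^7,
\ee
also when $q=q'$. Since $\sum_qp_q\le1$, this suffices for unbalanced shapes. Suppose now that the shape is balanced, so that $Q^{1/4}\ll X_2\le X_1\le Q^{3/4}$.

\smallskip
\emph{Condition} (i). By \eqref{crude}, we may include the diagonal blocks at a cost $O(Z^7/Q)$. Consider the part of the matrix with given $E$ and $E'$. Its sesquilinear form, at vectors $\xi(q,\bz)$ and $\xi'(q',\bz')$ supported where $E$ and $E'$ are active, is
\[
\int_0^1\widehat\Phi(\theta)\sum_{\bz,\bz'}\overline{\xi_\theta(\bz)}\,\xi'_\theta(\bz')\,e\Big(\frac{\theta\det(\bz,\bz')}D\Big)d\theta,
\qquad \xi_\theta(\bz)=\sum_q\sqrt{p_q}\,\gamma_{bq}\,\xi(q,\bz)e(-abq\theta),
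\]
with $\xi'_\theta$ defined likewise using $b'$. By Parseval's identity, $\int_0^1\|\xi_\theta\|^2d\theta\le\|\xi\|^2/Q$. So this part has norm at most $Q^{-1}\sup_\theta|\widehat\Phi(\theta)|\,\|G_\theta\|$, where $G_\theta$ is the matrix $(e(\theta\det(\bz,\bz')/D))$ on the full box $|z_1|\le X_1$, $|z_2|\le X_2$.

Up to a permutation of columns, $G_\theta$ is the tensor product of $(e(\theta z_1z_2/D))_{z_1,z_2}$ with its adjoint. Choose a reduced fraction $u/r$ with $r\le Q/Z$ and $|\theta/D-u/r|\le Z/(rQ)$. Writing $\|\cdot\|_{\mathbb T}$ for the distance to the nearest integer, we have
\[
\|G_\theta\|\ll\sum_{|n|\le2X_2}\min\big(X_1,\|n\theta/D\|_{\mathbb T}^{-1}\big)\ll\Big(\frac{X_2}r+1\Big)(X_1+r\log 2r).
\]
If $r>Z$, this is $\ll Q^{1+o(1)}/Z$. If $r\le Z$, it is $\ll Q^{1+o(1)}$, while $\widehat\Phi(\theta)\ll(D/Z)^2$ by \eqref{Phi-hat}. Summing over $E$ and $E'$, we find that the norm in (i) is $\ll Q^{o(1)}/Z\ll1$.

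\smallskip
\emph{Conditions} (ii) \emph{and} (iii). Write $A_{qq'}=A^0_{qq'}-A^\sharp_{qq'}$, according to the two terms of $\Phi$. A line modulo $q'$ contains $O(X_1)$ points of $\cX$. By \eqref{Phi-size} and the Hilbert--Schmidt bound,
\[
\|A^\sharp_{qq'}\Pi_{q'}\|^2\ll(Z^2/T)^2|\cE|^2VX_1\ll1.
\]
It remains to treat $A^0_{qq'}$ with $q\ne q'$. Its nonzero entries satisfy
\be\label{edge}
\det(\bz,\bz')=a(E'q'-Eq).
\ee
We claim that each row of $A^0_{qq'}\Pi_{q'}$ has at most one nonzero entry. Indeed, $\det(\bz,\bz')\equiv-aEq\not\equiv0\pmod{q'}$, and $\bz'$ lies on a given line modulo $q'$. This determines $\bz'$ modulo $q'$. It therefore determines $\bz'$, since $2X_1<q'$, and then \eqref{edge} determines $E'$. By symmetry, $\Pi_qA^0_{qq'}\Pi_{q'}$ has at most one nonzero entry in each row and each column. This proves (iii).

The claim also shows that the columns of $A^0_{qq'}\Pi_{q'}$ are orthogonal. So for (ii) it is enough to show that each $(\bz',E',q')$ is joined by a nonzero entry to $O(\sigma^2Q)$ triples $(\bz,E,q)$. There are at most $\binom{J+j}j\le(2J)^j/j!$ choices for $b'\mid E'$, and $|\cB|\le2BH^j/j!$ choices for $b$. These determine $D$ and $E$, and then $\bz$ determines $q$.

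To count the points $\bz$, take $g\in\mathrm{SL}_2(\ZZ)$ with first row congruent to $\ell$ modulo $EE'$. This is possible since $E$ and $E'$ are active. Write $g\bz=(Eu_1,u_2)$ and $g\bz'=(E'u_1',u_2')$. Reducing \eqref{edge} modulo $E$ and using $(b,b')=1$, we get
\[
u_1'u_2\equiv-aq'\pmod b.
\]
As $(aq',b)=1$, this determines $u_2$ modulo $b$. Hence $\bz$ lies in one of at most $D$ classes modulo $E$. Since $E\le X_2$, there are $\ll DX_1X_2/E^2\ll Q/B$ such points. The number of triples is thus $\ll Q(2JH)^j/j!^2$, which proves (ii).

\smallskip
Apply Lemma \ref{lem:matrix} with $R=\lceil10\log Q\rceil$ and remove the conditioning. This gives $\E\operatorname{Tr}\bA(\ell)^{2R}\le Q^3(CR\sigma)^{2R}$ for some constant $C\ge1$. The trace is a sum of at most $Q^{6R}$ products of entries. Each product is bounded by $4^R$, and is periodic in $\ell$ to a modulus at most $(8V)^{2R}\le Q^{3R}$. Hence the average of the trace over $[-U_0,U_0]^2$ differs from its expectation by $O(Q^{10R}/U_0)$. This is $O(1)$, because $R\log Q\ll L^{0.98}$. By Markov's inequality, the proportion of $\ell$ with $\|\bA(\ell)\|>\er CR\sigma$ is $\ll Q^3\er^{-2R}\le Q^{-17}$.
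\end{proof}

\section{The proof of Theorem \ref{thm:bilinear}}

Put $X=MN$ and $\eta=\alpha*\beta$, so that $|\eta(n)|\le\tau(n)$. In this section $k=bq$ and $k'=b'q'$, with $b,b'\in\cB$ and $q,q'\in\cQ$. We call a quantity \emph{negligible} if it is $\ll XQ^{1+o(1)}/Z$. Such a quantity is within the bound of the theorem.

Open the square. Each $k$ has a common factor with $O(jBQ/y_1)$ values of $k'$, so the pairs with $(k,k')>1$ contribute
\[
\ll\frac{jBQ}{y_1}\sum_{n\le4X}\tau(n)^2\tau(n+a)\ll\frac{BQXL^8}{y_1}.
\]
This is acceptable, since $y_1>L^{10+2j}$. If $(k,k')=1$, then $k(n_1+a)=k'(n_2+a)$ holds exactly when $n_1+a=k'h$ and $n_2+a=kh$ for some $h$. The remaining terms therefore sum to $S(\Phi^\sharp)+S(\Phi)$, where
\[
S(\Psi)=\sum_{(k,k')=1}\overline{\gamma_k}\gamma_{k'}\sum_{n_1,n_2}\eta(n_1)\overline{\eta(n_2)}\,\Psi\big(k(n_1+a)-k'(n_2+a)\big).
\]

\subsection{The major arcs}

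We show that $S(\Phi^\sharp)$ is negligible. We may add the terms with $(b,b')=1$ and $q=q'$. In these the argument of $\Phi^\sharp$ is a multiple of $q$, and hence is zero, so they contribute $\ll Q^{1+o(1)}XZ^2/T$.

Fix $b$, $b'$ and a fraction $u/r$ with $r\le Z$. Define
\[
s_b(\nu)=e(u\nu/r)\sum_{bq(n+a)=\nu}\overline{\gamma_{bq}}\,\eta(n),\qquad I_b(y)=\sum_{y<\nu\le y+T}s_b(\nu).
\]
The corresponding part of $S(\Phi^\sharp)$ is $T^{-2}\int I_b(y)\overline{I_{b'}(y)}\,dy$. Here $\nu\asymp Y$, where $Y=BQX$. Put $T_0=Y/T$, so that $X\le T_0\le QX$. Then
\be\label{SV}
\int|I_b(y)|^2dy\ll\frac{T^2}Y\sum_{l\ge0}4^{-l}\int_{|t|\le2^lT_0}\Big|\sum_\nu s_b(\nu)\nu^{it}\Big|^2dt.
\ee
This is standard; compare \cite[Lemma 14]{MR}. One writes $(y,y+T]$ as the difference of $(y,y+z]$ and $(y+T,y+z]$, and averages over $2T\le z\le3T$. This reduces matters to intervals $(y,(1+\theta)y]$ with $\theta\asymp T/Y$, to which Plancherel's theorem applies.

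Split $q$ and $n$ into classes modulo $r$. The Dirichlet polynomial in \eqref{SV} becomes a sum of at most $r^2$ terms of modulus $|P(t)W(t)|$, where
\[
P(t)=\sum_{q\equiv q_0\,(r)}\overline{\gamma_{bq}}\,q^{it},\qquad W(t)=\sum_{n\equiv n_0\,(r)}\eta(n)(n+a)^{it}.
\]
For $T_1\ge X$, the mean value theorem for Dirichlet polynomials gives $\int_{|t|\le T_1}|W|^2\ll T_1XL^3$. Suppose also that $T_1\le Q^2X$. For $|t|\le T_1$, the factor $(1+a/(mn))^{it}$ has total variation $O(Q^2)$ as a function of $m$. Applying \eqref{QRH-mu} and partial summation to $\alpha$, we get
\[
W(t)\ll NM^{9/10}x^{o(1)}\ll Xx^{-1/60}.
\]
Let $h$ be the least integer with $Q^h\ge Q^2x$, so that $x^{1/h}=Q^{1-o(1)}$. The mean value theorem gives $\int_{|t|\le T_1}|P|^{2h}\ll(2hQ^2)^h$. By H\"older's inequality,
\[
\int_{|t|\le T_1}|PW|^2\ll(T_1XL^3)^{1-1/h}(X^2x^{-1/30})^{1/h}hQ^2\ll T_1XQ^{2-1/30+o(1)}.
\]
Use this in \eqref{SV} when $2^l\le Q$, and use $|P(t)|\le Q$ for larger $l$. We obtain $\int|I_b|^2\ll Z^4TXQ^{2-1/30+o(1)}$. There are at most $Z^2$ fractions $u/r$, so
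\[
S(\Phi^\sharp)\ll Z^8XQ^{1-1/30+o(1)},
\]
which is negligible.

From now on we use only the supports of $\alpha$ and $\beta$ and the bounds $|\alpha_m|,|\beta_n|\le1$. We may therefore assume that $M\le N$.

\subsection{Large common divisors}

In $S(\Phi)$ write $n_1=mn$ and $n_2=m'n'$. We show that the terms with $(qm,n')>Z^3$ are negligible. By symmetry, the same then holds for the terms with $(q'm',n)>Z^3$. We use the standard bound (see \cite{Lan})
\be\label{tau-AP}
\ssum{n\le4X\\ n\equiv u\ (\mathrm{mod}\ s)}\tau(n)^2\ll\frac Xs\big(\tau(s)L\big)^{O(1)}\ll\frac{XQ^{o(1)}}s\qquad(s\le Q^3).
\ee
Fix $k$, $k'$ and $t=kn_1-k'n_2$. The weight is $\Phi(t+a(k-k'))$, so $t\ll BQ$. Also $n_2$ lies in one class modulo $k$, and it determines $n_1$.

At most one relevant $t$ is divisible by $q$. For that $t$ we have $t+a(k-k')\ne0$, so the weight is at most $Z^2/T$. By Cauchy's inequality and \eqref{tau-AP}, there are $\ll XQ^{-1+o(1)}$ quadruples $(m,n,m',n')$.

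If $q\nmid t$, then $g=(qm,n')$ is one of the $Q^{o(1)}$ divisors of $t$, and $(g,q)=1$. Now $n_2$ lies in one class modulo $s=[g,k]\ge gq$, and $n_1$ lies in one class modulo $sk'/k$. So the number of quadruples with $g>Z^3$ is $\ll XQ^{-1+o(1)}/Z^3$.

Sum over $t$ using \eqref{Phi-size}, and then over $k$ and $k'$. The total is negligible. Let $S'$ denote what remains of $S(\Phi)$.

\subsection{Dilation and localization}\label{sec:windows}

For $P\in\ZZ^2$, $E\in\cE$ and $q\in\cQ$, put $F_q(P,E)=\alpha_m\overline{\beta_{n'}}$ if $P=(Eqm,n')$ with $(qm,n')\le Z^3$. Otherwise put $F_q(P,E)=0$. For $D\in\cD$, the vectors $P=(Dkm,n')$ and $P'=(Dk'm',n)$ have determinant $D(kmn-k'm'n')$. Also $(Db,Db')=D$ exactly when $(b,b')=1$. Hence
\be\label{lift}
|\cD|\,S'=\sum_{q\ne q'}\ \sum_{P,E,P',E'}F_q(P,E)K_{qq'}(P,E;P',E')\overline{F_{q'}(P',E')}.
\ee
We have $\|F\|^2\ll|\cE|QX$. Put $U=VM$. On the support of $F$,
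\[
U<P_1\le16U,\qquad N<P_2\le2N,\qquad\gcd(P_1,P_2)\le Z^4.
\]
In a nonzero term of \eqref{lift}, $\det(P,P')\ll V$. So the slopes $P_2/P_1$ and $P_2'/P_1'$ differ by at most $\Delta=CV/U^2$, for a suitable constant $C$.

Let $F^{(i)}$ be the restriction of $F$ to slopes in $[(i-1)\Delta,(i+2)\Delta)$, and consider only those $i$ with $F^{(i)}\ne0$. For these, $i\Delta\asymp N/U$. The terms of \eqref{lift} in which $P$ has slope in $[i\Delta,(i+1)\Delta)$ involve only the values of $F^{(i)}$. Denote their sum by $S_i$.

The norm
\[
|P|_i=\max\big(|P_1|/U,\ M|P_2-i\Delta P_1|\big)
\]
has a unit ball of area $4V$, and $|P|_i\asymp1$ on the support of $F^{(i)}$. By Minkowski's reduction theory, there are $g_i\in\mathrm{SL}_2(\ZZ)$ and powers of two $X_1\ge X_2$, with $X_1X_2\asymp V$, such that
\[
|g_i\bz|_i\asymp\max(|z_1|/X_1,|z_2|/X_2).
\]
We fix the constants in Section \ref{sec:model} so that the points in the support of $F^{(i)}$ lie in $g_i\cX$. We must have $X_2\ge1$. Otherwise such a point would have $z_2=0$ and $|z_1|\gg V$, contrary to $\gcd(z_1,z_2)\le Z^4$. Thus $(X_1,X_2)$ is a shape, and the first row $\ell_i$ of $g_i$ has entries $O(U)$.

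Since $g_i$ preserves determinants, $\ell_i$ is primitive, and $P_1=\ell_i\cdot\bz$, we have
\[
|S_i|\le\|\bA(\ell_i)\|\,\|F^{(i)}\|^2.
\]
Apply Lemma \ref{lem:norm} with $U_0\asymp U$ to each of the $O(L)$ shapes. There are three kinds of index $i$.

First, suppose that $\ell_i$ is exceptional for its shape. Choose a point $P=g_i\bz$ in the support of $F^{(i)}$. The row $\ell_i$ determines the second row of $g_i$ up to multiples of $\ell_i$. So $\ell_i$ and $\bz$ determine $P_1$, and determine $P_2$ modulo $P_1$. Moreover, $P$ leaves at most three choices for $i$. Since $M\le N$, the number of such $i$ is
\[
\ll L\cdot U^2Q^{-17}\cdot V(1+N/U)\ll XQ^{-13}.
\]
Each has $|S_i|\le2Q^6$, and the total is negligible.

Second, suppose that $\ell_i$ is not exceptional and the shape is unbalanced. The first column $(v_1,v_2)$ of $g_i$ then satisfies
\[
v_1\ll UQ^{-3/4},\qquad v_2-i\Delta v_1\ll Q^{-3/4}/M.
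\]
It follows that $v_1\ne0$ and $|v_2|\asymp|v_1|N/U$. So each $v_1$ allows $O(|v_1|N/U)$ values of $v_2$, and each pair $(v_1,v_2)$ allows $O(UQ^{-3/4}/|v_1|)$ values of $i$. The number of such $i$ is therefore $\ll UNQ^{-3/2}=XQ^{-1/2+o(1)}$. Each $P_1$ has at most $L$ prime factors in $\cQ$, so $\|F^{(i)}\|^2\ll V|\cE|L=Q^{1+o(1)}$. The total is $\ll XQ^{1/2+o(1)}Z^7$, which is negligible.

For all other $i$ we have $\|\bA(\ell_i)\|\ll L(2JH)^{j/2}/j!$. Since $\sum_i\|F^{(i)}\|^2\le3\|F\|^2$, Lemma \ref{lem:pads} shows that these indices contribute
\[
\ll\frac{|\cE|}{|\cD|}\,QXL\,\frac{(2JH)^{j/2}}{j!}\ll BQXL^3\,\frac{(2H^3/J)^{j/2}}{j!}
\]
to $S'$. As $2H^3/J\le L^{-1/5}$, the proof is complete. \qed

\section{The transference principle: proof of Theorem \ref{thm:transfer}}

Since $\Gamma(\kappa)\le\kappa^\kappa$, errors of size $O(x/L)$ are acceptable. We may assume that $f(n)=0$ when $(n,a)>1$, as this affects only the primes $p\mid a$. Put
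\[
\Theta=\exp\big(0.021\,\kappa(\log L)^2\big)\le\exp(L^{0.03}).
\]
Call $n$ \emph{good} if
\begin{enumerate}
\item[(a)] $\tau_\kappa(n)\le\Theta$;
\item[(b)] $0.22\,\kappa\log L\le\omega(n,(y_1,y_2])\le\kappa\log L$;
\item[(c)] $n$ has a prime factor in $(y_3,y_4]$;
\item[(d)] $q^2\nmid n$ for all $q>y_1$.
\end{enumerate}

\begin{lem}\label{lem:bad}
Let $\nu(n)$ be one of $1_{n-a\ \mathrm{prime}}\log(n-a)$, $\Lambda_w(n-a)$ and $\fS(n)$. Then
\[
\kappa\ssum{n\le2x\\ n\ \mathrm{not\ good}}\nu(n)\tau_\kappa(n)\ll\cM L^{-\delta\kappa}.
\]
\end{lem}

\begin{proof}
Let $s=1+\kappa/L$, and give the integer $n$ probability $\tau_\kappa(n)n^{-s}\zeta(s)^{-\kappa}$. The exponents of the primes in $n$ are then independent. For any set $\mathcal N$,
\[
\ssum{n\le2x\\ n\in\mathcal N}\tau_\kappa(n)\le(2x)^s\zeta(s)^\kappa\,\PR(\mathcal N)\ll L\cM\,\PR(\mathcal N).
\]
By Mertens' theorem,
\[
\E\,1.05^{\Omega(n)}\le\er^{O(\kappa)}L^{0.05\kappa},\qquad
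\E\,t^{\omega(n,I)}\le\er^{O(\kappa)}L^{(t-1)\lambda\kappa}\quad(0\le t\le2),
\]
where $\lambda=0.23$ for $I=(y_1,y_2]$ and $\lambda=0.01$ for $I=(y_3,y_4]$. As $\tau_\kappa(n)\le\kappa^{\Omega(n)}$, the failure of (a) implies $\Omega(n)>1.05\,\kappa\log L$. Now apply Markov's inequality, with $t=22/23$ and $t=2$ for (b), and with $t=0$ for (c). Each of
\[
1.05\log1.05-0.05,\qquad0.22\log\tfrac{23}{22}-0.01,\qquad\log2-0.23,\qquad0.01
\]
exceeds $2\delta$. Also (d) fails with probability $O(\kappa^2/y_1)$. So $n$ fails to be good with probability at most $\er^{O(\kappa)}L^{-2\delta\kappa}$. Since $\nu(n)\ll L$, the lemma follows when $\kappa\ge10^5$.

Let $\kappa<10^5$. The bound above still suffices for (d). The integers failing (a) contribute $\ll L\Theta^{-1}\sum_{n\le2x}\tau_\kappa(n)^2\ll x/L$. For (b) and (c) we use a case of Pollack's sieve bound \cite[Theorem 1.1]{Pol}: if $G$ is multiplicative, $0\le G\le\tau_A$ and $1\le z\le x$, then
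\[
\ssum{n\le2x\\ P^-(n-a)>z}G(n)\ll_A\frac x{L\log2z}\exp\Big(\sum_{q\le x}\frac{G(q)}q\Big).
\]
Take $G(n)=\tau_\kappa(n)t^{\omega(n,I)}$, with $t$ and $I$ as before. Take $z=\sqrt x$, $w$ or $1$ according to the choice of $\nu$, treating the primes up to $\sqrt x$ trivially and using $\fS(n)\ll\log L$. The contribution is $\ll\cM L^{-2\delta\kappa}\log L$, which is enough.
\end{proof}

For $0.22\,\kappa\log L\le j\le\kappa\log L$, define
\[
f_j(h)=\frac{f(h)}{1+\omega(h,(y_3,y_4])}
\]
if $h$ has no prime factor in $(y_1,y_2]$ and $\kappa^j\tau_\kappa(h)\le\Theta$. Otherwise let $f_j(h)=0$. Put
\[
f^*(n)=\sum_j\ \sum_{bqh=n}f(b)f(q)f_j(h),
\]
where $b$ runs over products of $j$ distinct primes from $(y_1,y_2]$, and $y_3<q\le y_4$. For each $n$ there is at most one possible $b$. Hence $f^*(n)=f(n)$ for good $n$, and $|f^*(n)|\le\kappa\min(\tau_\kappa(n),\Theta)$ for all $n$. Also $f^*(n)=0$ when $(n,a)>1$.

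By Lemma \ref{lem:bad}, it suffices to prove \eqref{tr1} and \eqref{tr2} with $f^*$ in place of $f$. We may then replace the left side by $\sum_{n\le x}\Lambda(n)f^*(n+a)$. Combining $b$ and $h$, we can also write
\be\label{fstar}
f^*(n)=\ssum{qh=n\\ y_3<q\le y_4}f(q)c(h),\qquad|c(h)|\le\Theta.
\ee
To separate variables we use the following formula, for half-integers $\frac32\le t\le2x$ and integers $1\le n\le8x$:
\be\label{perron}
1_{n\le t}=\int_{-x^2}^{x^2}n^{iv}\,\frac{\sin(v\log t)}{\pi v}\,dv+O(1/x).
\ee
The kernel has $L^1$-norm $O(\log x)$.

\begin{lem}\label{lem:typeI}
Let $\Delta=\lambda*1$, where $\lambda_d\ll L$ and $\lambda_d=0$ for $d>x^{2/5}$. Suppose that $\lambda$ is real, and that $\widehat\lambda(r)=\sum_{r\mid d}\lambda_d/d$ is $O(1/w)$ for $r\le w$. Then, uniformly for $t\le x$,
\[
\sum_{n\le t}\Delta(n)f^*(n+a)\ll xw^{-1/3}.
\]
\end{lem}

\begin{proof}
Use \eqref{fstar}, split $q$ into ranges $(Q,2Q]$, and put $Y=2x/Q$. By \eqref{perron} and Cauchy's inequality in $h$, it suffices to show that
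\be\label{pairs}
\sum_{q,q'}\Big|\sum_{h\le Y}\Delta(qh-a)\Delta(q'h-a)\Big|\ll YQ^2L^5/w.
\ee
The inner sum equals
\[
Y\ssum{q\nmid d,\ q'\nmid d'\\ (d,d')\mid a(q-q')}\frac{\lambda_d\lambda_{d'}}{[d,d']}+O(x^{4/5}L^2)
=Y\sum_r\widehat\lambda(r)^2c_r(a(q-q'))+O(YL^5/Q).
\]
Here we dropped the conditions $q\nmid d$ and $q'\nmid d'$, and used $g1_{g\mid m}=\sum_{r\mid g}c_r(m)$. We have $\widehat\lambda(r)\ll L^2/r$ and $|c_r(m)|\le(r,m)$. So the sum over $r$ is $O(L^5)$ if $q=q'$, and is $O(L^4\tau(|q-q'|)/w)$ otherwise. This gives \eqref{pairs}.
\end{proof}

\begin{lem}\label{lem:typeII}
If $|\beta_n|\le1$, then
\[
\ssum{m,n>x^{1/5}\\ mn\le x}\mu(m)\beta_nf^*(mn+a)\ll x/L^2.
\]
\end{lem}

\begin{proof}
Fix $j$, noting that $j\le L^{1/40}$. Split $b,q,m,n$ into dyadic ranges and apply \eqref{perron}. It suffices to bound by $O(xL^{-10})$ sums of the form
\[
S=\sum_{h\le5x/(BQ)}f_j(h)\sum_{b,q}f(b)f(q)(\alpha*\beta)(bqh-a),
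\]
with $\alpha$ and $\beta$ as in Theorem \ref{thm:bilinear}. We have $|f(b)f(q)|\le\kappa^{j+1}$ and
\[
\sum_{h\le5x/(BQ)}|f_j(h)|^2\le\frac\Theta{\kappa^j}\sum_{h\le5x/(BQ)}\tau_\kappa(h)\le\frac\Theta{\kappa^j}\cdot\frac x{BQ}L^{O(\kappa)}.
\]
By Cauchy's inequality and Theorem \ref{thm:bilinear},
\[
|S|^2\ll x^2\Theta L^{O(\kappa)-j/10}\frac{\kappa^j}{j!}\ll x^2\exp\big(-0.001\,\kappa(\log L)^2+O(\kappa\log L)\big),
\]
since $\kappa^j/j!\le\er^\kappa$ and $j\ge0.22\,\kappa\log L$.
\end{proof}

\begin{proof}[Proof of \eqref{tr1}]
Let $W=\prod_{q\le w}q$ and $s=\lfloor L^{1/4}\rfloor$, and put
\[
\widetilde\Lambda(n)=\frac W{\phi(W)}\ssum{d\mid(n,W)\\ \omega(d)\le s}\mu(d).
\]
Every $d$ here is at most $\exp(L^{0.45})$. We have
\be\label{brun}
\ssum{d\mid W\\ \omega(d)>s}\frac1{\phi(d)}\le2^{-s}\prod_{q\le w}\Big(1+\frac2{q-1}\Big)\ll w^{-2}.
\ee
By the Bonferroni inequalities, $\sum_{n\le x}|\Lambda_w(n)-\widetilde\Lambda(n)|\ll x/w$. As $|f^*|\le\kappa\Theta$, we may replace $\Lambda_w$ by $\widetilde\Lambda$.

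Let the subscripts $\le$ and $>$ denote truncation at $x^{1/5}$. Vaughan's identity gives
\[
\Lambda-\widetilde\Lambda=\Lambda_\le+\mu_>*(\Lambda_>*1)+\Delta_1\log+\Delta_2,
\]
where
\[
\Delta_1=\mu_\le*1,\qquad\Delta_2=-(\mu\log)_\le*1-\mu_\le*\Lambda_\le*1-\widetilde\Lambda.
\]
The first term is trivial. The second is covered by Lemma \ref{lem:typeII}, since $0\le\Lambda_>*1\le\log$. For $r\le w$, \eqref{QRH-mu} and the behavior of $\sum_{r\mid d}\mu(d)d^{-z}$ at $z=1$ give
\[
\ssum{d\le x^{1/5}\\ r\mid d}\frac{\mu(d)}d\ll x^{-1/60},\qquad
-\ssum{d\le x^{1/5}\\ r\mid d}\frac{\mu(d)\log d}d=\frac{\mu(r)}{\phi(r)}+O(x^{-1/60}).
\]
The first estimate, applied to the divisors of $r$, shows that $\mu_\le*\Lambda_\le$ contributes $O(Lx^{-1/60})$ to $\widehat\lambda(r)$. By \eqref{brun}, the value of $\widehat\lambda(r)$ for $\widetilde\Lambda$ is $\mu(r)/\phi(r)+O(1/w)$. So Lemma \ref{lem:typeI} applies to both $\Delta_1$ and $\Delta_2$. The logarithm is removed by partial summation.
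\end{proof}

\begin{proof}[Proof of \eqref{tr2}]
We evaluate $\sum_{n\le x}\widetilde\Lambda(n)f^*(n+a)$. Only those $d$ with $(d,a)=1$ contribute. For these we apply \eqref{QRH-pi} to the prime $q$ in \eqref{fstar}, on each interval where $f(q)$ is constant. This gives
\[
\ssum{n\le x+a\\ n\equiv a\ (\mathrm{mod}\ d)}f^*(n)=\frac1{\phi(d)}\ssum{n\le x\\ (n,d)=1}f^*(n)+O\big(\kappa\Theta Lxy_3^{-1/10}\big).
\]
The error remains acceptable after summing over $d\le\exp(L^{0.45})$. By \eqref{brun}, the resulting coefficient of $f^*(n)$ is
\[
\frac W{\phi(W)}\prod_{q\le w,\ q\nmid an}\Big(1-\frac1{q-1}\Big)+O(1/w)=\fS(n)+O(L^2/w).
\]
This completes the proof.
\end{proof}

\section{The local law: proof of Theorem \ref{thm:local} and the corollaries}

It remains to apply the Selberg--Delange and saddle point methods, as in \cite{Hen,HT}, with the weight $\fS$. Let $g$ be either the constant function $1$ or $\fS$. Then
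\[
\sum_n\frac{g(n)z^{\omega(n)}}{n^s}=\prod_q\Big(u_q+\frac{v_qz}{q^s-1}\Big),
\]
where $u_q,v_q\ge0$, $u_q+v_q>0$, $u_q=1+O(q^{-2})$ and $v_q=1+O(1/q)$. Define
\[
G(s,z)=\frac{((s-1)\zeta(s))^z}s\prod_q(1-q^{-s})^z\Big(u_q+\frac{v_qz}{q^s-1}\Big),\qquad
\Psi_g(z)=\frac{L^zG(1,z)}{\Gamma(z)}.
\]
A comparison of Euler factors shows that $\Psi_\fS=C_a\Psi_1$.

Suppose that $|s-1|\le L^{-1/2}$ and $\frac14\le|z|\le2L^{1/50}$. Treating the primes $q\ll|z|$ and the larger primes separately, we find that $|G(s,z)|\le\exp(O(|z|\log_3x))$. If also $|\arg z|\le\frac32$, then $|u_q+v_qz/(q^s-1)|\asymp u_q+v_q|z|/q$ for every $q$. In that case $G$ does not vanish, and
\be\label{logG}
\log G(s,z)\ll|z|\log_3x,\qquad\frac\partial{\partial s}\log G(s,z)\ll|z|^2.
\ee

\begin{lem}\label{lem:SD}
Let $z=\rho\er^{i\varphi}$, with $\frac34\le\rho\le L^{1/50}$ and $|\varphi|\le\pi$. Then
\[
\sum_{n\le x}g(n)z^{\omega(n)}=\frac xL\Big(1_{|\varphi|\le1}\Psi_g(z)+O\big(\Psi_g(\rho)L^{-1/4}\big)\Big).
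\]
\end{lem}

\begin{proof}
Truncate Perron's formula at height $\exp(\sqrt L)$ and move the contour into the classical zero-free region, as in \cite[Ch.~II.5]{Ten}. The mean square of the coefficients is $\exp(O(\rho^2\log L))$, and the same bound holds for the Dirichlet series on the contour away from the loop around $s=1$. So the sum equals
\be\label{hankel}
\frac{xL^{z-1}}{2\pi i}\int_{\mathcal C}\er^uu^{-z}G(1+u/L,z)\,du+O\big(x\exp(-L^{1/3})\big).
\ee
Here $\mathcal C$ consists of the circle $|u|=\rho$ and the two sides of $[-c\sqrt L,-\rho]$, for a small constant $c>0$.

If $|\varphi|>1$, the first term is $\ll(x/L)(L/\rho)^{\rho\cos1}\exp(O(\rho\log_3x))$. This suffices, because $\Psi_g(\rho)=(L/\rho)^\rho\exp(O(\rho\log_3x))$.

Let $|\varphi|\le1$. By \eqref{logG}, $G(1+u/L,z)=G(1,z)(1+O(\rho^2|u|/L))$ on $\mathcal C$. Hankel's formula gives the main term, and the cost of extending $\mathcal C$ to $-\infty$ is absorbed by the error in \eqref{hankel}. For $u=\rho\er^{i\psi}$ with $|\psi|\le\pi$,
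\[
|\er^uu^{-z}|=\rho^{-\Re z}\exp(\rho\cos\psi+\rho\psi\sin\varphi)\le\rho^{-\Re z}\exp(\rho+O(\rho\varphi^2)),
\]
and $|\er^uu^{-z}|$ decays exponentially along the two segments. So the remaining error is
\[
\ll\frac xL\cdot\frac{\rho^4}L\Big(\frac L\rho\Big)^{\rho\cos\varphi}\er^{\rho+O(\rho\varphi^2)}|G(1,z)|.
\]
By \eqref{logG} and Cauchy's estimates, $|G(1,z)|\le G(1,\rho)\exp(O(\varphi^2\rho\log_3x))$, since $G(1,z)$ is positive for positive $z$. The decay of $(L/\rho)^{\rho\cos\varphi}$ in $\varphi$ outweighs both $O$-terms. By Stirling's formula, the error is $\ll(x/L)\Psi_g(\rho)\rho^4/L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
For $\rho/2\le|z|\le2\rho$ and $|\arg z|\le\frac32$, \eqref{logG} and Stirling's formula give
\be\label{logPsi}
\log\Psi_1(z)=z\log(L/\rho)+O(\rho\log_3x).
\ee
By Cauchy's estimates, $\rho\Psi_1'(\rho)/\Psi_1(\rho)=\rho(\log(L/\rho)+O(\log_3x))$. So we may choose $\rho\in[\frac34,k]$ for which this equals $k$, and then
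\be\label{rho}
\rho=\frac k{\log(L/k)}\Big(1+O\Big(\frac{\log_3x}{\log_2x}\Big)\Big).
\ee
The function $\log\Psi_1(\rho\er^{i\varphi})-ik\varphi$ has derivative zero at $\varphi=0$. By \eqref{logPsi}, its second derivative is $-k(\er^{i\varphi}+o(1))$ for $|\varphi|\le1$. In particular $|\Psi_1(\rho\er^{i\varphi})|\le\Psi_1(\rho)\er^{-k\varphi^2/4}$ in this range. Lemma \ref{lem:SD} and Cauchy's formula on $|z|=\rho$ now give
\be\label{Nk}
N_k(x)\sim\frac{x\Psi_1(\rho)}{L\rho^k\sqrt{2\pi k}}.
\ee
From \eqref{Ca}, for $|\varphi|\le1$,
\[
\frac{zC_a'(z)}{C_a(z)}\ll1+\sum_q\frac{|z|}{(q+|z|)^2}\ll1.
\]
Hence $C_a(\rho\er^{i\varphi})=C_a(\rho)(1+O(|\varphi|))$. Comparing the Cauchy integrals for $g=\fS$ and $g=1$, we obtain
\be\label{weighted}
\ssum{n\le x\\ \omega(n)=k}\fS(n)=C_a(\rho)N_k(x)\big(1+O(k^{-1/2})\big).
\ee

Put $\kappa=\max(1,\rho)$. By \eqref{rho}, $L^{\kappa-\rho}=L^{o(1)}$. So \eqref{logG} and \eqref{Nk} imply
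\be\label{relative}
\rho^{-k}\cM L^{-\delta\kappa}\ll C_a(\rho)N_k(x)L^{-(\delta+o(1))\kappa}.
\ee
Apply \eqref{tr2} with $f(n)=z^{\omega(n)}$ for $|z|=\rho$, and extract the coefficient of $z^k$. By \eqref{weighted} and \eqref{relative},
\[
\ssum{p\le x\\ \omega(p+a)=k}\log p=C_a(\rho)N_k(x)\Big(1+O\Big(\frac1{\sqrt{\log_2x}}\Big)\Big).
\]
The right side exceeds $x\exp(-L^{0.03})$. So the primes $p\le x\exp(-\sqrt L)$ may be ignored, and for the others $\log p=L(1+O(L^{-1/2}))$. Finally, \eqref{rho} and the bound for $C_a'/C_a$ allow us to replace $\rho$ by $k/\log(L/k)$. The theorem follows from the prime number theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:titch}]
We have
\[
\sum_n\frac{\fS(n)\tau_\kappa(n)}{n^s}=\zeta(s)^\kappa\prod_{q\mid a}\frac q{q-1}(1-q^{-s})^\kappa\prod_{q\nmid a}\frac q{q-1}\Big(1-\frac{(1-q^{-s})^\kappa}{q-1}\Big).
\]
At $s=1$ the product is the constant in the corollary, and it is $\er^{O(\kappa)}$. The bounds \eqref{logG} hold for this product, with $z=\kappa$. So the proof of Lemma \ref{lem:SD} applies with $\varphi=0$, and shows that $\sum_{n\le x}\fS(n)\tau_\kappa(n)$ is this constant times $\cM(1+O(L^{-1/4}))$. Now apply \eqref{tr2}. The weight $\log p$ is removed as before, since the primes $p\le x\exp(-\sqrt L)$ contribute $\ll x\exp(-\sqrt L)L^{O(\kappa)}$.
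\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cond}]
Take $\rho$ and $\kappa$ as in the proof of Theorem \ref{thm:local}, and let $T_0$ be the set of primes lying in no $T_i$. Apply Theorem \ref{thm:transfer} to $f(n)=\prod_{i=0}^mz_i^{\omega(n,T_i)}$, with $|z_i|=\rho$ for each $i$. Extract the coefficient of any monomial of total degree $k$. By \eqref{relative}, the error is at most $L^{-(\delta+o(1))\kappa}$ times the total mass \eqref{weighted}.

There are at most $(k+1)^m\le\er^{\delta k/2}$ such monomials, and $\kappa\log L\ge(1-o(1))k$. So the errors sum to $O(\er^{-\delta k/3})$ times the total mass, and $\er^{-\delta k/3}\le L^{-\delta/3}$. Removing the weight $\log p$ costs a further $O(L^{-1/2})$. The two assertions follow from \eqref{tr1} and \eqref{tr2}, respectively.
\end{proof}

\end{document}
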